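\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tket}{\ensuremath{\mathsf{t}|\mathsf{ket}\rangle}}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\title{On the qubit routing problem for circuits of limited parallelism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an architecture-agnostic routing procedure whose depth overhead depends on the parallelism of the circuit and not on the size of the device. It inserts only SWAP gates and needs no ancillas. A circuit with $m$ two-qubit gates is routed on any connected graph in depth at most $4m$. If the circuit has on average $w$ gates per timestep, its depth grows by a factor $O(w)$ on the ring, $O(w^{1/d})$ on the $d$-dimensional grid and $O(\log 2w)$ on the cyclic butterfly. Earlier guarantees had the number of qubits $n$ in place of $w$. On these graphs both the depth and the SWAP count are optimal in the worst case, up to constant factors. On an arbitrary graph we characterise the optimal overhead at every level of parallelism to within a factor $O(\log^3 n)$.
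\end{abstract}

\section{Introduction}

A quantum circuit may apply a gate to any two qubits, whereas a device usually couples each qubit to only a few others. A compiler reconciles the two by inserting SWAP gates, a task known as the \emph{qubit routing problem}. The inserted gates take time and introduce errors, so we want the routed circuit to be as shallow and as small as possible. In particular, we want to know how the cost of routing grows as devices become larger.

Cowtan et al.\ \cite{cowtan} describe the heuristic used in the \tket{} compiler, which works on any connected graph. They measure its depth overhead on rings, square grids and cyclic butterflies, and find that it grows with the diameter. Other heuristics appear in \cite{sabre,childs}. The general guarantees known to us all permute the qubits before each timestep. On $n$ nodes this multiplies the depth by $O(n)$ on the ring, by $O(n^{1/d})$ on the $d$-dimensional grid \cite{acg,beals}, and by $O(\log n)$ on the cyclic butterfly \cite{brierley,herbert}. Yuan and Zhang \cite{yuan} show that on any graph $G$ the worst-case overhead is $\Theta(\rt(G))$, where the \emph{routing number} $\rt(G)$ is the number of layers of SWAPs needed for an arbitrary permutation. Faster methods exist for particular permutations \cite{bansal} and for permutations of few qubits \cite{devulapalli}. However, even a timestep with a single gate can still cost time proportional to the diameter.

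In this paper we remove the dependence on the device size. Let a circuit have $m$ two-qubit gates and depth $D$, and call $w=m/D$ its \emph{parallelism}. We prove the following.
\begin{enumerate}
\item On every connected graph the circuit can be routed in depth $4m$, so the overhead is at most $4w$.
\item The overhead is $O(w^{1/d})$ on the $d$-dimensional grid and $O(\log 2w)$ on the cyclic butterfly. These bounds, and the bound $O(w)$ on the ring, are optimal for every $n$ and $w$. The same routings use an optimal $O(m\diam G)$ SWAPs.
\item On every connected graph, the optimal overhead for circuits with $k$ gates per timestep is given, up to a factor $O(\log^3 n)$, by a chain of nested sets of nodes.
\end{enumerate}
For example, the guaranteed depth on the square grid falls from $O(D\sqrt n)$ to $O(\sqrt{mD})$, which is $O(D)$ for a sequential circuit. When $w=\Theta(n)$ we recover the known orders, and no improvement is possible there.

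The method is to execute all gates in a small region of the device. The remaining nodes store qubits in order of their next use and deliver them just in time. Several ingredients are borrowed from classical computing: ordering by next use \cite{belady}, heaps \cite{floyd}, systolic priority queues \cite{leiserson}, conflict-free assignment of memory banks \cite{tarable}, and the recursive prefetching of Pippenger and Fischer \cite{pf}. Bilardi et al.\ \cite{bilardi} obtain constant slowdown for straight-line programs on classical machines built with pipelined memories. The division of a quantum computer into processing and memory regions has been proposed as a design principle \cite{thaker,lsqca}. What is new here, to our knowledge, is that SWAPs alone achieve this on a given, fully occupied graph, with optimal dependence on the parallelism.

Section~\ref{sec:problem} fixes the model and gives an example. Section~\ref{sec:procedure} describes the procedure, and Section~\ref{sec:graphs} adapts it to specific architectures. Section~\ref{sec:results} contains the scaling results and the lower bounds. A lemma on butterflies is proved in the Appendix.

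\section{The routing problem}
\label{sec:problem}

An architecture is a connected graph $G=(V,E)$ with $n\ge2$ nodes. We add idle qubits to the circuit until it has exactly $n$, so a \emph{mapping} is a bijection from qubits to nodes. One-qubit gates do not constrain routing and are omitted; ``gate'' will mean two-qubit gate. A \emph{timestep} is a set of gates on disjoint pairs of qubits. The depth $D$ of a circuit is the least number of timesteps into which it can be divided.

A \emph{routing} consists of an initial mapping and a sequence of \emph{steps}. Each step selects a matching of $G$. On each selected edge it applies either a SWAP, or a gate of the circuit whose two qubits occupy that edge. Every gate is executed once, and the gates on each qubit keep their order. The depth of the routing is its number of steps, and the \emph{overhead} is this number divided by $D$.

As in \cite{cowtan}, the router chooses the initial mapping and the final mapping is free. If both are prescribed, one permutation at each end adds at most $2\rt(G)\le6n$ steps \cite{acg}. This cost is paid once, and not once per timestep. Synthesising SWAPs from CNOTs, or respecting directed edges, changes only constant factors.

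\subsection{Example: routing on a ring}

Delete one edge from a ring of five nodes, leaving the path $v_0,\dots,v_4$, and consider the circuit
\[
(a,b),\ (b,c),\ (b,d),\ (d,e),\ (a,e).
\]
We place the qubits in order of first use and execute every gate on the edge $v_0v_1$. After a gate, its qubits move along the path past those which are needed sooner. The routing begins as follows.
\begin{center}
\begin{tabular}{c|l|c}
step & operations & mapping afterwards\\ \hline
1 & gate $(a,b)$ & $a\ b\ c\ d\ e$\\
2 & none & $a\ b\ c\ d\ e$\\
3 & SWAP $v_0v_1$ & $b\ a\ c\ d\ e$\\
4 & SWAP $v_1v_2$ & $b\ c\ a\ d\ e$\\
5 & gate $(b,c)$, SWAP $v_2v_3$ & $b\ c\ d\ a\ e$\\
6 & SWAPs $v_1v_2$, $v_3v_4$ & $b\ d\ c\ e\ a$
\end{tabular}
\end{center}
The second gate runs while $a$ is still travelling. It would run at step 5 however long the journey was.

Knowledge of the future is essential to this. Suppose a router learned each gate only after finishing the previous one. An adversary could then pair a qubit of the previous gate with a qubit at distance at least the radius $\rad(G)$, forcing $\Omega(\rad G)$ steps per gate.

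\subsection{Routing a single timestep}

For $S\subseteq V$, let $h(S)$ be the least depth which suffices to execute any one timestep whose qubits start in $S$. The routing may use all of $G$, and its final mapping is free. Suppose $S$ lies in a connected subgraph $K$ which has a matching covering at least half of its nodes. We can move the pairs onto that matching in two batches, so
\begin{equation}\label{eq:h}
h(S)\le2\rt(K)+2 .
\end{equation}

\begin{lemma}\label{lem:core}
Let $2k$ qubits occupy nodes of $S$. Each of the following can be done so that all other qubits end where they began.
\begin{enumerate}
\item[(a)] In depth $2h(S)$, execute a timestep on these qubits and restore their positions, or exchange any disjoint pairs of them.
\item[(b)] In depth $6h(S)$, and with at most $12k\,h(S)+2k$ SWAPs, execute a timestep on these qubits and permute them arbitrarily among their nodes.
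\end{enumerate}
\end{lemma}

\begin{proof}
Take a routing of the timestep of depth at most $h(S)$. Delete the SWAPs which move none of the $2k$ qubits; this does not alter their trajectories. Run what remains, and then run its SWAPs backwards. This restores the mapping and uses at most $4k\,h(S)$ SWAPs. If the gates of the timestep are themselves taken to be SWAPs, the net effect is to exchange the paired qubits. This proves (a). Every permutation is a product of two involutions, so three such passes give (b).
\end{proof}

\section{The Routing Procedure}
\label{sec:procedure}

The procedure takes a spanning forest of $G$ whose trees are rooted. Gates are executed near the roots, and the trees serve as memory. There are three stages: slicing the circuit, distributing the qubits among the trees, and routing.

\subsection{Slicing the circuit into timesteps}
\label{sec:slicing}

Start from $D$ timesteps with $m$ gates in all, and put $k=\lceil m/D\rceil\le\lfloor n/2\rfloor$. Split a timestep with $k_t$ gates into $\lceil k_t/k\rceil$ timesteps of at most $k$ gates, as in Brent's scheduling principle \cite{brent}. The result has at most $D+m/k\le2D$ timesteps.

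It is convenient for every timestep to involve exactly $2k$ qubits, which we call its \emph{operands}. If its gates involve fewer, we add arbitrary other qubits to make up the number.

\subsection{Initial Mapping}

No tree should be asked for too many operands at once. A fixed assignment of qubits to trees cannot ensure this, so we allow the operands of a timestep to exchange trees. The bookkeeping is done with \emph{addresses}. There are $n$ of them, and at any time each qubit holds one.

\begin{lemma}\label{lem:banks}
Consider a sequence of timesteps with $2k$ operands each. In polynomial time we can divide the addresses into $2k$ \emph{banks}, each of size at least $\lfloor n/2k\rfloor$, and assign addresses to qubits over time so that:
\begin{enumerate}
\item[(i)] the operands of each timestep hold addresses in distinct banks;
\item[(ii)] the only change made at a timestep is that its operands permute their addresses among themselves.
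\end{enumerate}
\end{lemma}

\begin{proof}
Divide the qubits into $\lfloor n/2k\rfloor$ groups of size $2k$ and at most one smaller group. Form a bipartite multigraph. Its left vertices are the groups and the timesteps. Its right vertices are a second copy of the timesteps and one terminal for each qubit. For a qubit which is an operand at timesteps $t_1<\dots<t_j$, draw the left-to-right edges
\[
(\text{its group},t_1),\ (t_1,t_2),\ \dots,\ (t_j,\text{its terminal}).
\]
A qubit which is never an operand has one edge, from its group to its terminal. The maximum degree is $2k$. By K\H{o}nig's theorem the edges can be properly coloured with $2k$ colours, in polynomial time.

Give each qubit its own initial address, and put that address in the bank named by the colour of the qubit's first edge. Every full group sees every colour, so each bank has at least $\lfloor n/2k\rfloor$ addresses. At each timestep every colour occurs exactly once among the arriving edges and once among the departing edges. Let the operand departing on colour $c$ take the address of the operand arriving on colour $c$. A qubit's bank is then always the colour of its current edge, and (i) and (ii) follow.
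\end{proof}

List the addresses bank by bank, and give each tree a consecutive run of as many addresses as it has nodes. Suppose every tree has at most $s$ nodes. Since $\lfloor n/2k\rfloor\ge n/4k$, a run meets at most
\begin{equation}\label{eq:q}
q=\lfloor4ks/n\rfloor+2
\end{equation}
banks. We shall keep each qubit in the tree which owns its address. No tree then contains more than $q$ operands of any timestep.

The \emph{key} of a qubit is the index of the next timestep in which it is an operand, or $\infty$ if there is none. A tree is in \emph{heap order} if no qubit has a smaller key than the qubit at its parent node. The initial mapping fills each tree in breadth-first order with its qubits sorted by key, which gives heap order.

\subsection{Routing}

To \emph{sift} a node, take the qubit there and, for as long as one of its children has a smaller key, swap it with the child of smallest key. If the subtrees below a node are in heap order, then sifting the node puts its whole subtree in heap order \cite{floyd}.

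A sift may be long, but successive sifts can overlap. Say that an edge between depths $\ell-1$ and $\ell$ of a tree has \emph{level} $\ell$. A \emph{wave} is a sequence of operations on edges of strictly increasing level. Every sift is a wave.

\begin{lemma}\label{lem:waves}
Give a sequence of waves in one tree integer offsets $o_1,o_2,\dots$ with $o_{i+1}\ge o_i+2$. Perform the level-$\ell$ operation of wave $i$, if it has one, at step $o_i+\ell$. Then simultaneous operations are disjoint, and the effect is that of running the waves one after another.
\end{lemma}

\begin{proof}
Suppose operations of waves $i<i'$, at levels $\ell$ and $\ell'$, share a node. Then $\ell\le\ell'+1$, so $o_i+\ell<o_{i'}+\ell'$. Thus every node sees its operations at distinct steps and in the serial order.
\end{proof}

The simplest case uses a single tree and needs no addresses.

\begin{theorem}\label{thm:any}
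On any connected graph $G$, a circuit with $m$ gates can be routed in polynomial time, in depth at most $4m$ and with at most $2m\rad(G)$ SWAPs.
\end{theorem}

\begin{proof}
Take a breadth-first spanning tree of height $\rad(G)$. Number the gates in an order compatible with the circuit, and let the key of a qubit be the number of its next gate. Start in heap order.

We first describe a serial process. Just before gate $i$, its two qubits have key $i$ and all other keys are larger. By heap order they occupy the root and one of its children. Execute the gate, sift that child, and then sift the root. This restores heap order for the new keys and uses at most $2\rad(G)$ SWAPs.

The gate, at level 1, and the first sift together form a wave. The second sift forms another. Give them offsets $4i-4$ and $4i-2$ and apply Lemma~\ref{lem:waves}. Gate $i$ is executed at step $4i-3$, and we stop after the last gate.
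\end{proof}

With many trees, the gates of a timestep can be executed in parallel.

\begin{theorem}\label{thm:forest}
Fix a rooted spanning forest of $G$ whose trees have at most $s$ nodes and height at most $\eta$. Let $1\le k\le n/2$, define $q$ by \eqref{eq:q}, and let the \emph{core} $S$ consist of the nodes of depth less than $q$. A circuit made of $D'$ timesteps of at most $k$ gates can be routed in depth at most
\[
D'\bigl(6h(S)+3q\bigr),
\]
with at most $2kD'(6h(S)+\eta+1)$ SWAPs. Apart from routing single timesteps on $S$, the construction takes polynomial time.
\end{theorem}

\begin{proof}
Again we begin with a serial process. Its invariant is that, before timestep $t$, every qubit is in the tree owning its address and every tree is in heap order.

The operands of timestep $t$ are exactly the qubits with the smallest key, $t$. In each tree, therefore, the set of nodes they occupy is closed under taking parents. This set has at most $q$ nodes, so it lies in $S$. The timestep is processed in two phases.
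\begin{itemize}
\item \emph{Core phase.} By Lemma~\ref{lem:core}(b), execute the gates and move each operand to the node of the operand whose address it takes. Every qubit is again in the tree owning its address.
\item \emph{Sift phase.} In each tree, sift the nodes that held operands, deepest first. When such a node is sifted, the subtrees below it are either untouched or already repaired. Heap order is therefore restored.
\end{itemize}

To shorten the sift phases, we use a clock which runs only during them. Number the sifts of timestep $t$ in a given tree $g=0,1,\dots$, so that $g\le q-1$. Give sift $g$ the offset $3q(t-1)+2g$. Consecutive offsets in a tree differ by at least 2, so Lemma~\ref{lem:waves} applies. Perform core phase $t$ just after clock step $3q(t-1)$, and suspend all waves while it runs.

At that moment no wave of timestep $t$ or later has begun. An unfinished operation of an earlier wave has level
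\[
\ell>3q-2(q-1)=q+2,
\]
so it does not touch $S$. The nodes of $S$ thus hold the same qubits as in the serial process. The net effect of the core phase is confined to $S$, so it commutes with the unfinished operations. Hence the overlapped schedule is equivalent to the serial one.

Each timestep costs at most $6h(S)$ steps in the core and $3q$ clock steps. It uses at most $12k\,h(S)+2k$ SWAPs in the core, and $2k$ sifts of at most $\eta$ SWAPs each.
\end{proof}

\section{Graph Representation of Quantum Computers}
\label{sec:graphs}

Theorem~\ref{thm:forest} calls for a forest of small trees whose roots lie close together. We now treat the three scalable families studied in \cite{cowtan}, allowing the grid any fixed dimension $d$. Implied constants may depend on $d$.

\paragraph{1. The ring.} Here Theorem~\ref{thm:any} is already sufficient.

\paragraph{2. The grid.} The nodes are $\{1,\dots,L\}^d$, so $n=L^d$. We divide the grid into narrow cones issuing from one corner. Put $a=\lceil k^{1/d}\rceil\le L$, and for a node $x$ write $\ell=\max_jx_j$. A node with $\ell<2a$ is a tree by itself. If $\ell\ge2a$, let $i$ be the first index with $x_i=\ell$, and give $x$ the label
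\[
\bigl(i,(y_j)_{j\ne i}\bigr),\qquad y_j=\lceil ax_j/\ell\rceil\in\{1,\dots,a\}.
\]
If lowering some coordinate of $x$ by one gives a node with the same label, choose such a node as the parent of $x$. Otherwise $x$ is a root. This defines a forest of height $\eta\le dL$.

We claim that no node with $\ell>2a$ is a root. Suppose that no $x_j$ with $j\ne i$ can be lowered. Then for all such $j$,
\[
(y_j-1)\ell/a<x_j\le(y_j-1)\ell/a+1 .
\]
Since $\ell>2a\ge a+y_j$, the right-hand side is less than $\ell-1$ and at most $y_j(\ell-1)/a$. Lowering $x_i$ therefore preserves both $i$ and every $y_j$, which proves the claim.

For a given label and a given $\ell$, each $x_j$ with $j\neq i$ has at most $\ell/a+1\le2L/a$ possible values. Hence $s\le2^{d-1}n/a^{d-1}$ and $q\le2^{d+1}a+2$. All roots have $\ell\le2a$, so the core lies in the corner cube of side $b=\min(L,2a+q)=O(a)$. This cube has a Hamiltonian path, and any permutation of it can be routed in $(2d-1)b$ steps by a polynomial-time construction \cite{acg}. By \eqref{eq:h},
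\begin{equation}\label{eq:grid}
h(S)+q=O(k^{1/d}).
\end{equation}

\paragraph{3. The cyclic butterfly.} For $r\ge3$ there are $n=r2^r$ nodes $(u,i)$, with row $u\in\{0,1\}^r$ and column $i\in\mathbb Z_r$. The node $(u,i)$ is joined to $(u,i+1)$ and to $(u\oplus e_i,i+1)$, where $e_i$ flips bit $i$. The diameter is $\Theta(r)$. The Appendix shows that a butterfly of dimension $p$, cyclic or not, has routing number $O(p)$. Its rows supply the matching required for \eqref{eq:h}.

Put $j=\lceil\log_2k\rceil$. If $r\le j+11$, make every node a tree by itself. Then $q\le4$ and $h(V)=O(r)=O(\log2k)$.

Otherwise, group the nodes according to bits $0,\dots,j-1$ of $u$. In each group take as root the node in column 0 whose other bits are all zero. From the root, one circuit of the columns sets the other bits as desired, and a walk along the row then reaches any column. So the group has a spanning tree of height at most $2r$. We have $s=n/2^j\le n/k$, whence $q\le6$ and the core is within distance 5 of the roots. The core therefore lies in the subgraph with columns $-5,\dots,j+5$ whose rows vanish outside bit positions $-5,\dots,j+4$, taken modulo $r$. This subgraph is a non-cyclic butterfly of dimension $j+10$. In both cases,
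\begin{equation}\label{eq:fly}
h(S)+q=O(\log2k).
\end{equation}

\paragraph{Remark.} The grid bounds extend to any bounded-degree graph on the same nodes in which grid neighbours are a bounded distance apart. Each operation is replaced by a short chain of SWAPs out and back, and the chains of one step split into $O(1)$ groups of disjoint chains. This covers grids with extra diagonals and the hexagonal lattice drawn as a brick wall.

\section{Results}
\label{sec:results}

\subsection{Scaling with parallelism}

\begin{theorem}\label{thm:main}
Let $G$ be a ring, a $d$-dimensional grid or a cyclic butterfly, and let $f(w)$ be $w$, $w^{1/d}$ or $\log_2(2w)$ respectively. Let $D\le m\le D\lfloor n/2\rfloor$ and $w=m/D$. Every circuit with at most $m$ gates and depth at most $D$ can be routed in polynomial time, in depth $O(Df(w))$ and with $O(m\diam G)$ SWAPs.

Conversely, there is an absolute constant $C$ with the following properties. If $D\ge C$, some such circuit requires depth $\Omega(Df(w))$. If $m\ge Cn$ and $n$ is sufficiently large, some such circuit requires $\Omega(m\diam G)$ SWAPs.
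\end{theorem}

Table~\ref{tab:scaling} compares these bounds with earlier work.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Graph & \tket{} fit \cite{cowtan} & Earlier guarantee & This work\\ \hline
Ring & $0.2451\,n$ & $O(n)$ & $\Theta(w)$\\
Square grid & $0.8991\,n^{0.58}$ & $O(\sqrt n)$ & $\Theta(\sqrt w)$\\
Cyclic butterfly & $0.1510\log(n)^{2.72}$ & $O(\log n)$ & $\Theta(\log2w)$\\
Any connected graph & none & $O(\rt(G))$ & at most $4w$\\ \hline
\end{tabular}
\caption{Depth overhead per timestep. The fits are empirical and describe one dense random timestep. The last two columns are worst-case bounds for whole circuits.}
\label{tab:scaling}
\end{table}

The lower bounds must allow for any initial mapping, unlimited lookahead, and any overlapping of timesteps. Herbert \cite{herbert} proved a bound of this kind for dense circuits by an entropy argument. We use expansion instead. Call $G$ \emph{$(k,\sigma)$-separable} if it has a random partition into parts of at most $k$ nodes which cuts each edge with probability at most $1/\sigma$.

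\begin{lemma}\label{lem:lower}
There are absolute constants $c,\sigma_0>0$ for which the following holds. Let $G$ be $(k,\sigma)$-separable with $2k\le n$ and $\sigma\ge\sigma_0$, and let $D\ge292$. Then there is a circuit with $D$ timesteps of $k$ gates such that every routing has at least $c\sigma kD$ SWAPs and depth at least $c\sigma D/2$.
\end{lemma}

\begin{proof}
For every $k$ there is a multigraph $X$ on $2k$ vertices which is a union of three perfect matchings and has second largest eigenvalue less than $2\sqrt2$ \cite[Theorem~1.1]{mss}. As $3-2\sqrt2>1/6$, every real function $\psi$ on its vertices, with mean $\bar\psi$, satisfies
\begin{equation}\label{eq:poincare}
\sum_u(\psi(u)-\bar\psi)^2\le6\sum_{uv\in E(X)}(\psi(u)-\psi(v))^2 .
\end{equation}
Applied to indicator functions, this shows that a set $U$ of at most $k$ vertices has at least $|U|/12$ outgoing edges. So a partition into such sets cuts at least $k/12$ edges.

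Our circuit acts on the vertices of $X$, and its timesteps cycle through the three matchings. Given a mapping, call an edge of $X$ \emph{long} if its qubits are more than $\sigma/72$ apart in $G$. The random partition of $G$ cuts each of the other edges with probability at most $1/72$. It therefore cuts at most $3k/72=k/24$ of them in expectation. Hence every mapping has at least $k/24$ long edges.

Take any routing and list its operations one at a time. Count only the SWAPs which move a qubit of $X$. Set $\sigma_0=41472=864\cdot48$ and $B=\lfloor\sigma k/\sigma_0\rfloor$. Cut the list into windows of $B$ counted SWAPs, the last possibly having fewer. We show that each window makes bounded progress.

Consider an edge which is long at the start of a window. Before its gate can be executed, its endpoints must make at least $\sigma/72-1\ge\sigma/144$ moves between them. A SWAP contributes at most six to the sum of these move counts over all edges. So at most $864B/\sigma\le k/48$ of the long edges have a gate executed in the window, and at least $k/48$ do not. The endpoints of the latter form a set $Z$ with $|Z|\ge k/72$. Each qubit cycles through its three edges, so a qubit in $Z$ takes part in at most two gates during the window.

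Neighbours in $X$ share every third gate, so their numbers of completed gates never differ by more than 2. Let $\psi(u)$ be the number of gates on $u$ within the window. Then $|\psi(u)-\psi(v)|\le4$ on every edge. If $\bar\psi>2$, then \eqref{eq:poincare} gives
\[
\frac{k}{72}(\bar\psi-2)^2\le6\cdot3k\cdot16 .
\]
In either case $\bar\psi\le146$.

Every qubit of $X$ has $D$ gates, so there are at least $D/146$ windows. There are thus at least $B(D/146-1)\ge BD/292$ counted SWAPs, and $B\ge\sigma k/(2\sigma_0)$. Finally, one step contains at most $2k$ counted SWAPs, which gives the bound on depth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the ring the upper bounds are Theorem~\ref{thm:any}. On the other graphs, slice the circuit as in Section~\ref{sec:slicing}, with $k=\lceil w\rceil$ and $D'\le2D$. Then apply Theorem~\ref{thm:forest} with \eqref{eq:grid} or \eqref{eq:fly}. The SWAP bound follows because $kD'\le4m$ and both $h(S)$ and $\eta$ are $O(\diam G)$.

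For the converse we check that, for $1\le k\le n/2$, each graph is $(k,\sigma)$-separable with $\sigma=\Omega(f(k))$.
\begin{itemize}
\item Cut the ring into $\lceil n/k\rceil$ arcs of at most $k$ nodes and rotate the cuts at random. This gives $\sigma=k/2$.
\item Tile the grid with cubes of side $\lfloor k^{1/d}\rfloor$, shifted at random. This gives $\sigma=\lfloor k^{1/d}\rfloor$.
\item In the butterfly, let $\ell\le r$ be the largest integer with $\ell2^{\ell-1}\le k$, so that $\ell=\Omega(\log2k)$. Cut the cycle of columns into $\lceil r/\ell\rceil$ runs of at most $\ell$ columns and rotate at random. Each resulting component has at most $\ell2^{\ell-1}$ nodes. This gives $\sigma=\ell/2$.
\end{itemize}
For the depth, apply Lemma~\ref{lem:lower} with $k=\lfloor w\rfloor$. If $\sigma<\sigma_0$, then $f(w)$ is bounded and the trivial bound $D$ suffices. For the SWAP count, apply the lemma with $k=\lfloor n/2\rfloor$ and $\lfloor m/k\rfloor\le D$ timesteps. In each family we then have $\sigma=\Omega(\diam G)$.
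\end{proof}

\subsection{Arbitrary architectures}

We now ask what is achievable on a general graph. Let $\rho_G(k)$ be the supremum of the least routed depth divided by $D$, over all $D$ and all circuits made of $D$ timesteps of at most $k$ gates. Here $1\le k\le n/2$. Put $n_j=\min(n,2^{j+1}k)$, and let $J$ be the least index with $n_J=n$. Define
\[
H_G(k)=\min\ \sum_{j=0}^J2^{-j}h(S_j),
\]
where the minimum is over all chains $S_0\subset\dots\subset S_J=V$ with $|S_j|=n_j$. The routing cost of the whole device, $h(V)=O(\rt(G))$ \cite{yuan}, enters this sum with a weight of only $2^{-J}\le2k/n$.

\begin{theorem}\label{thm:chain}
There is an absolute constant $c>0$ such that, for every connected graph $G$ and every $1\le k\le n/2$,
\[
\frac{c\,H_G(k)}{\log_2^3n}\ \le\ \rho_G(k)\ \le\ 4H_G(k).
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} We prefetch recursively, in the manner of \cite{pf}. Fix an optimal chain, and suppose that $t<D$ timesteps are complete. For each $j=J-1,\dots,0$ in turn, if $2^j$ divides $t$, \emph{load} into $S_j$ all qubits used in timesteps $t+1,\dots,t+2^j$. There are at most $n_j$ of them.

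These qubits already lie in $S_{j+1}$. This is trivial if $j=J-1$. Otherwise the latest load into $S_{j+1}$ covered these timesteps, and subsequent loads have only permuted $S_{j+1}$. So a load is a set of disjoint exchanges in $S_{j+1}$, and it costs $2h(S_{j+1})$ by Lemma~\ref{lem:core}(a). After the loads, timestep $t+1$ is executed in $S_0$ at cost $2h(S_0)$. The loads at $t=0$ are absorbed into the initial mapping. The total depth is at most
\[
2Dh(S_0)+\sum_{j=0}^{J-1}\frac{D}{2^j}\,2h(S_{j+1})\le4DH_G(k).
\]

\emph{Lower bound.} We extract a chain from the routing of one test circuit. Let $W_j$ consist of the first $n_j$ qubits. There is a sorting network on $W_j$ of depth $O(\log n)$ \cite{aks}. Replacing each comparator by a SWAP or by the identity, as appropriate, realises any permutation of $W_j$. Let $B_j$ be the circuit with a gate in place of every comparator, followed by a final layer of gates on the pairs $(1,2),(3,4),\dots$ of $W_j$. Define
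\[
Y_0=B_0,\qquad Y_j=Y_{j-1}\,B_j\,Y_{j-1}.
\]
A layer of $B_j$ splits into at most $2^j$ timesteps of at most $k$ gates, and $B_j$ occurs $2^{J-j}$ times in $Y_J$. So $Y_J$ has a routing of depth
\[
T=O\bigl(\rho_G(k)\,2^J(J+1)\log n\bigr).
\]

The \emph{span} of a copy of $Y_j$ is the interval of steps from its first gate to its last. The network in $B_j$ links every input wire to every output wire. Hence, within a copy of $Y_j$, all gates of the first $Y_{j-1}$ precede all gates of the second. Their spans are disjoint, so one of them is at most half as long as the span of $Y_j$. Choosing the shorter at each stage gives nested copies with spans $I_0\subseteq\dots\subseteq I_J$ and $|I_j|\le2^{j-J}T$. Let $S_j$ be the set of nodes occupied by $W_j$ at the start of $I_0$. These sets form a chain of the required sizes.

We claim that $h(S_j)\le2|I_j|$. Suppose we are given a timestep on qubits located in $S_j$. Run the SWAPs of the routing backwards from the start of $I_0$ to the start of $I_j$, and then forwards through $I_j$. The given qubits follow the trajectories of $W_j$. On the way forward, treat the gates of the test circuit as follows. In the middle block $B_j$ of the chosen copy (all of it, if $j=0$), replace each comparator gate by a SWAP or the identity, so that the given pairs reach pairs of the final layer. Execute the given gates in place of that layer, and omit every other gate. This proves the claim.

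It follows that $H_G(k)\le2(J+1)2^{-J}T=O(\rho_G(k)\log^3n)$.
\end{proof}

Unlike Theorems~\ref{thm:any} and~\ref{thm:main}, this is not an algorithmic statement. We do not give an efficient way of finding the best chain.

\subsection{Realistic Benchmarks}

We report no experiments, but the input data tabulated in \cite{cowtan} show that low parallelism is common. Every circuit there with more than 1000 CNOTs has $w<1.4$. For these circuits Theorem~\ref{thm:any} guarantees an overhead below $5.6$ on any connected device with enough nodes, counting a SWAP as one step.

On devices of 16 and 20 qubits, \tket{} achieves mean CNOT-depth ratios of 2.64 and 1.73 \cite{cowtan}. We do not claim to beat it at that scale. The advantage of our bound is that it holds for every circuit of the same parallelism, however many qubits the circuit uses.

\section{Conclusion}

Moving a qubit across a device takes time proportional to the diameter, but a compiler which knows the circuit can overlap almost all of this movement with computation. On rings, grids and butterflies, the overhead which remains is that of a device just large enough to hold an average timestep. No router which only inserts SWAPs and preserves the gate order can do better in the worst case, beyond a constant factor.

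Two questions remain. The first is to close the logarithmic gap in Theorem~\ref{thm:chain}, and to find good chains or forests efficiently on irregular graphs. The second is practical: the constants here have not been optimised, and it would be useful to learn at what device size heap-ordered prefetching begins to help existing heuristics.

\appendix
\section{Permutations on a butterfly}

Let $K$ have rows $\{0,1\}^p$ and columns $0,\dots,\ell-1$, with edges as in Section~\ref{sec:graphs}. Either $K$ is cyclic and $\ell=p$, or it is non-cyclic and $\ell=p+1$. We show that any permutation can be routed in $O(\ell)$ steps, by a polynomial-time construction. The three-stage scheme is that of Brierley \cite{brierley}. Herbert \cite{herbert} removed its ancillas in the cyclic case. We include a proof because we also need the non-cyclic case.

Each row is a path, so it can be permuted arbitrarily in $\ell$ steps \cite{acg}. Draw an edge from the source row of each qubit to its destination row. The resulting bipartite multigraph is $\ell$-regular, and so splits into $\ell$ perfect matchings. Permute the rows internally so that the qubits of each matching fill one column. Call these qubits a \emph{sheet}. Each sheet now requires a permutation of $\{0,1\}^p$. By the Bene\v{s} construction \cite{benes}, this is a product of $2p-1$ layers of exchanges across bits $0,1,\dots,p-1,\dots,1,0$ in turn.

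Apply to all rows the same $4\ell$ layers of SWAPs, alternating between all even and all odd edges of the path. Every sheet moves as a unit, travelling back and forth with period $2\ell$. In particular it makes a complete trip from column 0 to column $\ell-1$ and back. Between layers, apply to each sheet on such a trip the Bene\v{s} exchanges across bit $i$ which are due at its current column $i$.

To exchange $(u,i)$ and $(u\oplus e_i,i)$, where $u_i=0$, use their common neighbour $(u,i+1)$. Three SWAPs suffice and leave the neighbour's qubit in place. Exchanges in the same column, or in non-adjacent columns, use disjoint nodes. So all exchanges due at one time can be made in three groups of three steps.

After $O(\ell)$ steps every qubit is in its destination row. A last permutation within the rows completes the routing.

\end{document}
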